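\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

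\begin{document}

\title[]{Maximal monodromy and residual irreducibility outside a square-root set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\rho_\lambda\}_\lambda$ be a semisimple compatible system of a number field whose Frobenius eigenvalues are Weil numbers. We bound the number of primes $\ell\le x$ at which the monodromy is not maximal, or some irreducible subrepresentation is residually reducible, by $x^{1/2+o(1)}$. The monodromy may be of any Lie type, and no local conditions are imposed. For an arbitrary system the bound assumes the generalized Riemann hypothesis. For systems with full symplectic or orthogonal monodromy at one split prime, and for strongly compatible systems that are Zariski dense at one split prime, it needs the Riemann hypothesis only for totally real and CM fields, a proof of which was recently announced.
\end{abstract}

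\maketitle
\tableofcontents

\section{Introduction}\label{s1}
This article counts the primes at which a compatible system of Galois representations fails to have big monodromy.

Let $K$ be a number field and
\begin{equation}\label{sys}
\{\rho_\ell:\Gal_K\to\GL_n(\Q_\ell)\}_\ell
\end{equation}
a semisimple rational compatible system. Write $\Gamma_\ell$ for the image of $\rho_\ell$, $\bG_\ell$ for its Zariski closure, and $\bG_\ell^{\scn}$ for the simply connected cover of the derived group of $\bG_\ell^\circ$. We call $\ell$ \emph{maximal} if $\bG_\ell^\circ$ is unramified and the preimage of $\Gamma_\ell$ in $\bG_\ell^{\scn}(\Q_\ell)$ is a hyperspecial maximal compact subgroup. For systems of geometric origin, all but finitely many primes are expected to be maximal \cite{Se94,La95}. For monodromy of arbitrary type one has the following result.

\begin{thm}[\cite{La95}; \cite{PSW18}, \cite{BH26}]\label{known}
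For $\ell$ in a set of Dirichlet density one, $\ell$ is maximal and each irreducible subrepresentation of $\rho_\ell\otimes\overline\Q_\ell$ is residually irreducible.
\end{thm}

We replace density one by a square-root bound for the exceptions. The systems we consider are those \emph{of Weil type} (\S\ref{cs}). They include the semisimplified cohomology of every smooth projective variety. Two forms of the Riemann hypothesis will appear.
\begin{itemize}
\item[(GRH)] The Dedekind zeta function of every number field satisfies the Riemann hypothesis.
\item[(CMRH)] The same holds for every totally real or CM field.
\end{itemize}
A proof of (CMRH) was announced in December 2026 by Liu \cite[Theorem 1.1]{Li26}. We have not checked that preprint, so we keep (CMRH) as an explicit hypothesis.

We say that \eqref{sys} is \emph{framed by} a connected reductive subgroup $\bG\subset\GL_{n,\Q}$ if the following hold after replacing $K$ by a finite extension and conjugating each $\rho_\ell$.
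\begin{enumerate}[(F1)]
\item $\Gamma_\ell\subset\bG(\Q_\ell)$ for all $\ell$, and $\bG_{\ell_0}=\bG_{\Q_{\ell_0}}$ for one prime $\ell_0$ at which $\bG$ splits.
\item Either the image of $\rho_\ell(\Frob_v)$ in the variety of semisimple conjugacy classes of $\bG$ is a rational point independent of $\ell$ (for $v\nmid\ell$ outside a fixed finite set), or $\bG=\GO_n^\circ$ for a quadratic form of even rank $n\ge4$.
\end{enumerate}
For $\GSp_n$, and for $\GO_n$ with $n$ odd, the first alternative of (F2) holds whenever the multipliers form a compatible system.

\begin{thm}\label{thmA}
Let $\{\rho_\ell\}_\ell$ be a semisimple rational compatible system of Weil type. Suppose one of the following conditions holds.
\begin{enumerate}[(a)]
\item The system is framed by a group $\bG$, and (CMRH) is true.
\item (GRH) is true.
\end{enumerate}
Then there are a constant $C$ and a set of primes $\mathcal E$ satisfying
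\begin{equation}\label{bound}
\#\{\ell\in\mathcal E:\ell\le x\}\ll x^{1/2}\exp\big(C\sqrt{\log x}\big)
\end{equation}
such that every $\ell\notin\mathcal E$ is maximal. In case (a), moreover, $\bG_\ell^\circ=\bG_{\Q_\ell}$ for every $\ell\notin\mathcal E$.
\end{thm}

\begin{thm}\label{thmB}
Let $\{\rho_\lambda:\Gal_K\to\GL_n(E_\lambda)\}_\lambda$ be a semisimple $E$-rational compatible system of Weil type whose restriction of scalars to $\Q$ satisfies (a) or (b). There is a set of primes $\mathcal E$ satisfying \eqref{bound} such that, for each $\lambda$ above a prime $\ell\notin\mathcal E$, every irreducible subrepresentation of $\rho_\lambda\otimes\overline\Q_\ell$ is residually irreducible.
\end{thm}

\begin{cor}\label{corA}
Assume (CMRH). Let $Y/K$ be a smooth projective variety, $w\geq1$, and $\bG$ the identity component of the similitude group of the Lefschetz form on $H^w_{\mathrm{prim}}(Y(\mathbb C),\Q)$, a space of dimension at least $3$. Suppose the algebraic monodromy group of $H^w_{\mathrm{prim}}(Y_{\overline K},\Q_{\ell_0})$ contains $\bG_{\Q_{\ell_0}}$ for one prime $\ell_0$ at which $\bG$ splits. Then, for $\ell$ outside a set satisfying \eqref{bound}, the Galois image on $H^w_{\mathrm{prim}}(Y_{\overline K},\Z_\ell)$ contains the image of $\bG^{\scn}(\Z_\ell)$.
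\end{cor}

These results fall short of the conjecture, since we do not show that $\mathcal E$ is finite. Finiteness is known in special situations. Hui and Larsen treat geometric systems of type A \cite{HL16}, as well as abelian and hyper-K\"ahler varieties \cite{HL20}. Our starting point is the theorem of Hui \cite[Theorem 1.2]{Hu23} that, under conditions on tame inertia weights and ramification, irreducible subrepresentations \emph{of type A} are residually irreducible for almost all $\lambda$. Further type A results are in \cite{HY26}. Those arguments compare ranks, so they cannot distinguish $\mathrm{Sp}_4$ from $\SL_2\times\SL_2$. Theorem \ref{thmB} has neither the type A condition nor the local conditions, at the price of the set $\mathcal E$ and the analytic hypothesis.

Here is the strategy in the case $\bG=\GSp_4$. If the residual image at $\ell$ lies in $\GL_2\times\GL_2$, then no Frobenius polynomial $P_v$ is irreducible modulo $\ell$. Each place $v$ thus imposes a Chebotarev condition on $\ell$ in the splitting field $K_v$ of $P_v$, which is a CM field. To sieve with these conditions we need $k$ linearly disjoint fields $K_v$, with the logarithms of their discriminants polynomial in $k$. The choice of $v$ is governed by the fields cut out by the $\rho_q$, and these are in general neither totally real nor CM. We therefore give each $v$ a bounded number of auxiliary primes $q$, at which $K_v$ ramifies in a prescribed way and the other chosen fields are unramified. This takes so few congruence conditions that the unconditional Chebotarev theorem suffices.

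Frobenius tori are due to Serre \cite{Se81a}. The idea of letting $\ell$ vary in their splitting fields, and of recognizing a reductive group from its maximal tori, is that of Larsen--Pink \cite{LP92} and Larsen \cite{La95}. Jordan's lemma is used to produce full Weyl groups as in \cite{JKZ13}, and the final count is a large sieve argument (cf.\ \cite{Ko08}). What we add is the construction by ramification, and a criterion for maximality (Proposition \ref{criterion}) that applies at every large prime, whether or not $\bG_\ell^\circ$ is known to be quasi-split.

Section 2 fixes terminology and lists the results we quote. Section 3 proves the criterion and derives residual irreducibility from maximality. Section 4 constructs the Frobenius fields, carries out the sieve, and proves the statements above.

\section{Preliminaries}\label{s2}
\subsection{Notation and terminologies}
\begin{itemize}
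\item For a finite place $v$ of $K$, $q_v$ is its norm and $p_v$ its residue characteristic.
\item For a number field $F$, $d_F$ is the absolute value of its discriminant.
\item For each $\ell$ we fix an embedding $\overline\Q\subset\overline\Q_\ell$. We also fix an $(n+1)!$-th root of $\ell$ and a Frobenius lift $\sigma_\ell\in\Gal_{\Q_\ell}$ that fixes it. This is possible because the root generates a totally ramified extension.
\item For a connected reductive group $H$, $N(H)$ is its number of positive roots.
\item Implied constants, and the meaning of ``large'', depend only on the compatible system and on choices made once for it.
\end{itemize}

\subsection{Compatible systems}\label{cs}
A family $\{\rho_\lambda:\Gal_K\to\GL_n(E_\lambda)\}_\lambda$, indexed by the finite places of a number field $E$, is an \emph{$E$-rational compatible system} if there is a finite set $S$ of places of $K$ with the following property. For $v\notin S$ and $\lambda\nmid p_v$, the representation $\rho_\lambda$ is unramified at $v$, and the characteristic polynomial $P_v$ of $\rho_\lambda(\Frob_v)$ has coefficients in $E$ and does not depend on $\lambda$. The system is \emph{rational} if $E=\Q$.

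The system is \emph{of Weil type} if there is an integer $w\ge0$ such that each root $\alpha$ of each $P_v$ satisfies two conditions. First, $q_v^w\alpha$ is an algebraic integer. Second, all complex absolute values of $\alpha$ equal $q_v^{j/2}$ for one integer $j=j(\alpha)\in[-w,w]$. Then $\overline\alpha=q_v^j/\alpha$ in every complex embedding. Hence the splitting field $K_v$ of $P_v$ for a rational system is totally real or CM, and so is any compositum of such fields. The restriction of scalars $\rho_\ell=\bigoplus_{\lambda|\ell}\rho_\lambda$ of a system of Weil type is rational and of Weil type.

By Serre \cite{Se81a}, the kernel of $\Gal_K\to\bG_\ell/\bG_\ell^\circ$ is independent of $\ell$. Moreover there is a subtorus $\bT\subset\mathbb G_{m,\Z}^n$ that is conjugate over $\overline\Q_\ell$ to a maximal torus of $\bG_\ell$ for every $\ell$. For large $\ell$, a hyperspecial subgroup of $\bG_\ell^{\scn}(\Q_\ell)$ is generated by pro-$\ell$ subgroups, so maximality of large primes is unaffected by a finite extension of $K$.

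\emph{Except in \S\ref{resirr} and in the proof of Corollary \ref{corA}, the system is rational, semisimple and of Weil type, and all $\bG_\ell$ are connected.}

\subsection{Frobenius tori and their splitting fields}\label{frob}
Let $X$ be the character group of $\bT$ and $r$ its rank. It is generated by the weights $e_1,\dots,e_n$. Let $A$ be the finite group of automorphisms of $X$ preserving the multiset of weights. Fix a finite $A$-stable set $\mathcal X\subset X\setminus\{0\}$ that contains
\begin{itemize}
\item every non-zero character of the form $e_i-e_j$ or $e_i-e_j-e_k+e_l$;
\item for each permutation $\pi\in S_n$ with $\pi(\bT)\ne\bT$, a character trivial on $\bT\cap\pi(\bT)$.
\end{itemize}
A point $t$ of $\bT$ over a field is \emph{generic} if $\chi(t)\neq1$ for all $\chi\in\mathcal X$. In that case any reordering of the coordinates of $t$ that lies in $\bT$ is the transform of $t$ by a unique element of $A$. If a power of $t$ is generic, so is $t$.

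For $v\notin S$, order the roots of $P_v$ to obtain a point $t_v\in\bT(\overline\Q)$. Let $m$ be a positive integer depending only on $\bT$; it is specified in the proof of Proposition \ref{criterion}. Call $v$ \emph{good} if $t_v^m$ is generic. A good place gives an injective homomorphism
\[
\varphi_v:\Gal(K_v/\Q)\to A,\qquad g(\chi(t_v))=(\varphi_v(g)\chi)(t_v),
\]
and a non-zero number
\[
\Delta_v=\prod_{\chi\in\mathcal X}(\chi(t_v^m)-1)\in\Z[1/p_v].
\]
We say that $v$ is \emph{good at $\ell$} if it is good, $\ell\ne p_v$, and $\Delta_v$ is an $\ell$-adic unit. Then distinct weights take distinct values on $t_v$ modulo any prime above $\ell$, so $K_v$ is unramified at $\ell$. The Weil type condition bounds the height of $\Delta_v$, and gives
\begin{equation}\label{badsum}
\sum_{\ell:\ v\text{ not good at }\ell}\log\ell\ll\log q_v\qquad\text{for every good }v.
\end{equation}

Let $v$ be good and $\ell\ne p_v$. The roots of $\bG_\ell$ are differences of weights, so $\rho_\ell(\Frob_v)$ is regular semisimple. It lies in a unique maximal torus $\bT_{v,\ell}$ of $\bG_\ell$. The character group of $\bT_{v,\ell}$ is $X$, with $\Gal_{\Q_\ell}$ acting through $\varphi_v$.

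\begin{lemma}\label{realize}
Let $\ell$ be any prime and $\bT'$ a maximal torus of $\bG_\ell$. There are a finite Galois extension $K_1/K$ and a conjugacy class of $\Gal(K_1/K)$ such that every unramified $v\notin S$, $v\nmid\ell$, with Frobenius in this class is good and has $\bT_{v,\ell}$ conjugate to $\bT'$ under $\bG_\ell(\Q_\ell)$.
\end{lemma}

\begin{proof}
The Lie algebra of $\Gamma_\ell$ contains $\Lie\bG_\ell^{\der}$ \cite[Corollary 7.9]{Bo91}. So an open subgroup of $\Gamma_\ell$ is the product of an open subgroup of $\bG_\ell^{\der}(\Q_\ell)$ and a Zariski dense subgroup of the connected center. Hence $\Gamma_\ell\cap\bT'(\Q_\ell)$ is Zariski dense in $\bT'$, and it contains an element whose $m$th power is generic. All nearby elements have the same property and lie in conjugates of $\bT'$.
\end{proof}

In particular good places exist. It follows that $\bG_\ell$ splits over an unramified extension for all large $\ell$.

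\subsection{The Chebotarev theorem}\label{cheb}
Let $K_0$ be $\Q$ or $K$, and let $F/K_0$ be a finite Galois extension. We use three standard facts.
\begin{enumerate}[(C1)]
\item If $P$ is the set of rational primes ramified in $F$, then
\[
\log d_F\ll[F:\Q]\Big(\log[F:\Q]+\sum_{p\in P}\log p\Big)\qquad\text{\cite[\S1]{Se81b}.}
\]
\item Suppose $\zeta_F$ satisfies the Riemann hypothesis. Let $g$ be a class function on $\Gal(F/K_0)$ with $|g|\le1$ and mean value $\mu$. Then \cite{LO77}, \cite[\S2]{Se81b}
\[
\sum_{q_v\le x}g(\Frob_v)=\mu\operatorname{li}(x)+O\big(x^{1/2}(\log d_F+[F:\Q]\log x)\big).
\]
In particular each conjugacy class contains the Frobenius of an unramified place, outside any fixed finite set, of norm $\ll(2+\log d_F)^5$.
\item Unconditionally, there is a constant $c_0$ with the following property. Let $B\geq2$ be an upper bound for $[F:\Q]$ and for $\prod_{p\in P}p$, and let $\log y\ge B^{c_0}$. Then for each conjugacy class $\mathcal C$, the number of places of norm at most $y$ with Frobenius in $\mathcal C$ is within a factor $2$ of $|\mathcal C|\operatorname{li}(y)/[F:K_0]$.
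\end{enumerate}
Fact (C3) follows from \cite{LO77}, (C1), and Stark's bound for an exceptional zero \cite{St74}. The last is applied to the normal closure of $F$, whose degree and root discriminant are $B^{O(1)}$.

\subsection{Some group theoretic results}\label{groups}
For a finite set $\cP$ of monic polynomials, let $D(\cP)$ be the degree of their least common multiple. Thus $D(\cP)$ is the sum, over all $\zeta\in\mathbb C$, of the largest multiplicity of $\zeta$ as a root of a member of $\cP$.
\begin{enumerate}[(G1)]
\item Let $W$ be a Weyl group with $N$ reflections acting on a space of dimension $r$, and let $\phi$ be an automorphism of finite order normalizing $W$. The characteristic polynomials of the elements of $W\phi$ form a set with $D=N+r$.

Indeed, let $d_i$ be the degrees of $W$ and $\epsilon_i$ the corresponding factors of $\phi$. The largest multiplicity of $\zeta$ is $\#\{i:\epsilon_i\zeta^{d_i}=1\}$ \cite[Theorem 6.2]{Sp74}, and $\sum d_i=N+r$.

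In particular, let $M$ be a connected reductive group of rank $r$ over $\F_\ell$, and $\cP(M)$ the set of characteristic polynomials of Frobenius on the character groups of its maximal $\F_\ell$-tori. Then $D(\cP(M))=N(M)+r$.

\item Let $M/\F_\ell$ be an adjoint semisimple group, with $\ell$ large in terms of $\dim M$. The $M$-stable subspaces of $\Lie M$ are the Lie algebras of the direct factors of $M$. For a subgroup $\bar\Gamma\subset M(\F_\ell)$, let $\mathfrak s\subset\Lie M$ be spanned by the logarithms of its unipotent elements. If $\mathfrak s=\Lie M$, then $\bar\Gamma$ contains the image of $M^{\scn}(\F_\ell)$ \cite[Theorem B]{No87}. If $\ell\nmid|\bar\Gamma|$, then by Jordan's theorem $\bar\Gamma$ has an abelian normal subgroup of index bounded in terms of $\dim M$.

\item Let $\cG/\Z_\ell$ be simply connected and semisimple, with $\ell$ large in terms of its dimension. Then $\cG(\F_\ell)$ is perfect, and no proper closed subgroup of $\cG(\Z_\ell)$ maps onto $\cG(\F_\ell)$ \cite[Proposition 2.6]{La95}.
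\end{enumerate}

\section{A criterion for big monodromy}\label{s3}
Nothing in this section depends on a Riemann hypothesis.

\subsection{Recognizing hyperspecial subgroups}
Let $\cP(\bG_\ell)$ be the set of characteristic polynomials of $\sigma_\ell$ on the character groups of all maximal $\Q_\ell$-tori of $\bG_\ell$. Ramified tori are included, and this is what lets us handle inner forms.

\begin{lemma}\label{parahoric}
Suppose $\bG_\ell$ splits over an unramified extension. Let $M$ be the reductive quotient of a parahoric subgroup $P\subset\bG_\ell(\Q_\ell)$. Then $D(\cP(M))\le D(\cP(\bG_\ell))$. If equality holds, then $\bG_\ell$ is unramified and $P$ is hyperspecial.
\end{lemma}

\begin{proof}
We use Bruhat--Tits theory as in \cite{Ti79}. The group $M$ has rank $r$, and each of its maximal tori lifts to an unramified maximal torus of $\bG_\ell$. Hence $\cP(M)\subset\cP(\bG_\ell)$, which gives the inequality.

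Suppose $\bG_\ell$ is quasi-split. Then it is unramified, and the inequality for a hyperspecial subgroup gives $D(\cP(\bG_\ell))\geq N(\bG_\ell)+r$. Equality for $P$ therefore forces $\dim M=\dim\bG_\ell$. This means that $P$ is hyperspecial.

Suppose $\bG_\ell$ is not quasi-split, and let $a$ be its $\Q_\ell$-rank. For an unramified torus, the multiplicity of the eigenvalue $1$ of $\sigma_\ell$ is the split rank. So $1$ has multiplicity at most $a$ in every member of $\cP(M)$. It suffices to find a member of $\cP(\bG_\ell)$ in which it has larger multiplicity.

The centralizer of a maximal split torus has a non-trivial anisotropic derived group. Up to isogeny, a simple factor of this group is $\operatorname{Res}_{F/\Q_\ell}\SL_1(B)$. Here $F/\Q_\ell$ is unramified and $B$ is a central division $F$-algebra of degree $d$, with $2\le d\le n+1$. The field $F'=F(\ell^{1/d})$ embeds in $B$. The rational character group of the resulting norm one torus is
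\[
\Q[\operatorname{Hom}(F',\overline\Q_\ell)]\big/\Q[\operatorname{Hom}(F,\overline\Q_\ell)].
\]
The element $\sigma_\ell$ is transitive on $\operatorname{Hom}(F,\overline\Q_\ell)$. It fixes one of the $d$th roots of $\ell$, so it has at least two orbits on $\operatorname{Hom}(F',\overline\Q_\ell)$. It therefore fixes a non-zero character of the norm one torus. On a maximal torus containing this torus and the maximal split torus, the eigenvalue $1$ has multiplicity at least $a+1$.
\end{proof}

\subsection{The criterion}
Let $\cF_\ell$ be the set of characteristic polynomials of $\varphi_v(\Frob_\ell)$ on $X$, where $v$ runs over the places that are good at $\ell$. By \S\ref{frob} we have $\cF_\ell\subset\cP(\bG_\ell)$.

\begin{prop}\label{criterion}
There is a constant $\ell_1$ such that every prime $\ell\geq\ell_1$ with $D(\cF_\ell)\geq D(\cP(\bG_\ell))$ is maximal.
\end{prop}

\begin{proof}
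The compact group $\Gamma_\ell$ fixes a point of the building of $\bG_\ell$. Let $P$ be the corresponding parahoric subgroup and $M$ its reductive quotient. By the Kottwitz homomorphism, $\Gamma_\ell/(\Gamma_\ell\cap P)$ embeds in the torsion of the algebraic fundamental group of $\bG_\ell$. Only finitely many root data occur, so the order of this quotient divides a constant $m_0$. Let $J$ be a bound in Jordan's theorem, as in (G2), for groups of dimension at most $n^2$. We take $m=m_0\cdot J!$.

Let $v$ be good at $\ell$ and put $\gamma=\rho_\ell(\Frob_v)^m\in P$. The torus $\bT_{v,\ell}$ is unramified, and no root is congruent to $1$ on $\gamma$. So over the maximal unramified extension, the fixed points of $\gamma$ in the building form the apartment of $\bT_{v,\ell}$ \cite[3.6.1]{Ti79}. It follows that $\bT_{v,\ell}$ extends to a maximal torus of the parahoric group scheme. Its reduction is a maximal torus $T_v$ of $M$ that contains the image $h_v$ of $\gamma$, and Frobenius acts on the characters of $T_v$ by $\varphi_v(\Frob_\ell)$. Thus $\cF_\ell\subset\cP(M)$.

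By Lemma \ref{parahoric} and the hypothesis, $P=\cG(\Z_\ell)$ for a reductive model $\cG$ of $\bG_\ell$, and $D(\cF_\ell)=N(M)+r$. We claim:
\begin{equation}\label{noH}
\text{no proper connected $\F_\ell$-subgroup $H\subset M$ contains all the tori $T_v$.}
\end{equation}
Otherwise the $T_v$ would map isomorphically onto maximal tori of the reductive quotient of $H$. That quotient has rank $r$ and fewer roots than $M$, contradicting (G1).

Let $\bar\Gamma$ be the image of $\Gamma_\ell\cap P$ in $M^{\ad}(\F_\ell)$, and define $\mathfrak s\subset\Lie M^{\ad}$ as in (G2). By genericity, $h_v$ has distinct eigenvalues on the distinct weight spaces of $T_v$ in $\Lie M^{\ad}$. Since $h_v$ stabilizes $\mathfrak s$, so does $T_v$. By \eqref{noH}, $\mathfrak s$ is $M$-stable. Hence $M^{\ad}=M'\times M''$ with $\mathfrak s=\Lie M'$.

All unipotent elements of $\bar\Gamma$ lie in $M'$, so the image of $\bar\Gamma$ in $M''$ has order prime to $\ell$. By the choice of $m$, the images of the $h_v$ in $M''$ commute with each other. By genericity, the centralizer of each of them is the image of $T_v$. Thus all the $T_v$ have the same image in $M''$, and \eqref{noH} forces $M''=1$. By (G2), $\bar\Gamma$ contains the image of $\cG^{\scn}(\F_\ell)$.

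The commutator map of $\cG$ lifts to a morphism $\cG\times\cG\to\cG^{\scn}$. The lifted commutators of elements of $\Gamma_\ell\cap P$ lie in the preimage of $\Gamma_\ell$. Their reductions generate $\cG^{\scn}(\F_\ell)$, because this group is perfect. By (G3), the preimage of $\Gamma_\ell$ contains $\cG^{\scn}(\Z_\ell)$. Being compact, it equals $\cG^{\scn}(\Z_\ell)$.
\end{proof}

\subsection{Independence at maximal primes}
For a maximal prime $q$, let $\cG_q^{\scn}$ be the model over $\Z_q$ given by the hyperspecial subgroup and $\cG_q^{\ad}$ its adjoint group. As $\Gamma_q$ normalizes that subgroup, we obtain a representation $\rho_q^{\ad}:\Gal_K\to\cG_q^{\ad}(\Z_q)$. Let $\Omega_q$ be the image of $\cG_q^{\scn}(\Z_q)$ in $\cG_q^{\ad}(\Z_q)$.

\begin{lemma}\label{goursat}
Let $K_1/K$ be a finite Galois extension, and let $q_1,\dots,q_j$ be distinct maximal primes that are large in terms of $[K_1:K]$. Then the image of $\Gal_{K_1}$ under $\prod_i\rho_{q_i}^{\ad}$ contains $\prod_i\Omega_{q_i}$.
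\end{lemma}

\begin{proof}
By (G3), $\Omega_q$ is topologically perfect and its finite simple quotients are groups of Lie type in characteristic $q$. So $\rho_q^{\ad}(\Gal_{K_1})$ contains $\Omega_q$. Since $\cG_q^{\ad}(\Z_q)/\Omega_q$ is abelian, the closed commutator subgroup of $\Gal_{K_1}$ maps onto $\Omega_q$. For distinct large $q$ these groups have no common simple quotient, and Goursat's lemma applies.
\end{proof}

\subsection{Residual irreducibility}\label{resirr}
In this subsection $\bG_\ell$ need not be connected. For related deductions see \cite{PSW18,BH26}.

\begin{prop}\label{irred}
If $\ell$ is large and maximal, then every irreducible subrepresentation $V$ of $\rho_\ell\otimes\overline\Q_\ell$ is residually irreducible.
\end{prop}

\begin{proof}
Put $\Gamma^\circ=\Gamma_\ell\cap\bG_\ell^\circ(\Q_\ell)$. Its index in $\Gamma_\ell$ is prime to $\ell$ for large $\ell$. Let $U_1,\dots,U_s$ be the distinct irreducible constituents of $V$ under $\bG_\ell^\circ$.

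Each $U_i$ is irreducible under $\bG_\ell^{\scn}$, with highest weight in a finite list independent of $\ell$. For large $\ell$ its reduction is therefore an irreducible representation with $\ell$-restricted highest weight. By Steinberg's theorem \cite{St68} it stays irreducible on $\cG_\ell^{\scn}(\F_\ell)$. So the reduction of $U_i$ is irreducible under $\Gamma^\circ$.

Different $U_i$ have different multisets of weights. Take one good place of the field fixed by $\rho_\ell^{-1}(\Gamma^\circ)$. For large $\ell$ its Frobenius separates the weights modulo $\ell$, so the reductions of the $U_i$ are pairwise non-isomorphic.

Work over the ring of integers $\cO$ of a sufficiently large finite extension of $\Q_\ell$, and choose stable lattices $\Lambda\subset V$ and $\Lambda_i\subset U_i$. By Burnside's theorem and Nakayama's lemma, $\cO[\Gamma^\circ]$ maps onto $\prod_i\End_{\cO}(\Lambda_i)$. Hence, as a $\Gamma^\circ$-module, $\Lambda$ is a direct sum of copies of the $\Lambda_i$. So its reduction $\bar\Lambda$ is semisimple under $\Gamma^\circ$, and $\End_{\Gamma^\circ}(\bar\Lambda)$ is the reduction of $\End_{\Gamma^\circ}(\Lambda)$. Averaging over $\Gamma_\ell/\Gamma^\circ$ shows that $\bar\Lambda$ is semisimple under $\Gamma_\ell$ and has only scalar endomorphisms. It is therefore absolutely irreducible.
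\end{proof}

\section{Counting the exceptional primes}\label{s4}
\subsection{A sieve with Frobenius fields}

\begin{prop}\label{sieve}
Let $L/\Q$ be a finite Galois extension, $\mathcal C$ a conjugacy class of $\Gal(L/\Q)$, and $f$ a polynomial. Suppose there is a constant $b$ such that for every $k\ge2$ there are good places $v_1,\dots,v_k$ with the following properties.
\begin{enumerate}[(i)]
\item $\log q_{v_i}\ll k^b$ for each $i$.
\item The fields $L_i=K_{v_i}L$ are linearly disjoint over $L$.
\item For each $i$, some $g\in\Gal(L_i/\Q)$ lying over $\mathcal C$ has $\varphi_{v_i}(g)$ with characteristic polynomial $f$.
\item The Riemann hypothesis holds for every compositum of the $L_i$.
\end{enumerate}
Then the set of primes $\ell$ with $\Frob_\ell\in\mathcal C$ and $f\notin\cF_\ell$ satisfies \eqref{bound}.
\end{prop}

\begin{proof}
For large $x$ put $k=\lceil\exp\sqrt{\log x}\,\rceil$ and $j=\lceil\sqrt{\log x}\,\rceil$. Then $R=\binom kj\geq(k/j)^j\geq x^{1/2}$. By \eqref{badsum}, there are $O(k^{b+1})$ primes that ramify in $L$ or at which some $v_i$ is not good. We omit them from all sums and counts below.

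Let $u_i$ be the indicator function of the elements $g\in\Gal(L_i/\Q)$ for which $\varphi_{v_i}(g)$ has characteristic polynomial $f$. Let $\bar u_i$ be its average over the cosets of $\Gal(L_i/L)$, and put $g_i=\bar u_i-u_i$. For $I\subset\{1,\dots,k\}$ with $|I|=j$, put $g_I=\prod_{i\in I}g_i$. These are class functions bounded by $1$.

Let $I\ne I'$, and let $F$ be the compositum of the $L_i$ with $i\in I\cup I'$. Some index $i$ lies in exactly one of $I$ and $I'$. By (ii), averaging over the corresponding factor $\Gal(L_i/L)$ of $\Gal(F/L)$ shows that $g_Ig_{I'}$ has mean zero. We have $[F:\Q]\ll|A|^{2j}$. By (C1) and \eqref{badsum}, $\log d_F\ll|A|^{2j}jk^b$. Hence (C2) gives
\[
\sum_{\ell\le x}g_Ig_{I'}(\Frob_\ell)\ll x^{1/2}\exp\big(O(\sqrt{\log x})\big).
\]
Bounding each term with $I=I'$ by $x$, we obtain
\begin{equation}\label{second}
\sum_{\ell\le x}\Big(\sum_{|I|=j}g_I(\Frob_\ell)\Big)^2\ll Rx+R^2x^{1/2}\exp\big(O(\sqrt{\log x})\big).
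\end{equation}

Suppose $\Frob_\ell\in\mathcal C$ and $f\notin\cF_\ell$. Then $u_i(\Frob_\ell)=0$ for every $i$, while $\bar u_i(\Frob_\ell)\geq1/|A|$ by (iii). So $\ell$ contributes at least $R^2|A|^{-2j}$ to the left side of \eqref{second}. Dividing by this quantity proves the proposition.
\end{proof}

\subsection{Disjoint fields from ramification}\label{ram}
In this subsection the system is framed by $\bG$, and no Riemann hypothesis is used. We first show that a congruence of bounded depth can prescribe the inertia of a torus.

\begin{lemma}\label{inertia}
Let $\cG/\Z_q$ be split, semisimple and simply connected, with Weyl group $W$, and let $q$ be large in terms of the root system. Put $c=2|W|$. For each $w\in W$ there is $\gamma_w\in\cG(\Z_q)$ with the following property. Every $\gamma\in\cG(\Z_q)$ congruent to $\gamma_w$ modulo $q^c$ is regular semisimple, and inertia acts on the character group of its maximal torus through a $W$-conjugate of $\langle w\rangle$.
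\end{lemma}

\begin{proof}
Since $q\nmid|W|$ and Weyl groups have rational characters, $w^q$ is conjugate to $w$. So there is a tame Galois extension $F/\Q_q$ with group $H\subset W$ and inertia subgroup $\langle w\rangle$. By Noether's theorem, $\cO_F$ is free over $\Z_q[H]$ on one element $\theta$.

Let $T$ be a split maximal torus. Choose, independently of $q$, a cocharacter $\xi$ of $T$ with trivial stabilizer in $W$. Put
\[
y=\sum_{h\in H}h\xi\otimes h(\theta)\in X_*(T)\otimes\cO_F,\qquad t=\exp(qy)\in T(\cO_F).
\]
The Galois conjugate of $t$ by $h\in H$ is the Weyl translate $h^{-1}t$. For $1\ne u\in W$, the element $uy-y$ is not divisible by $q$, because the $h(\theta)$ form a basis and $q$ is large. Thus the $W$-translates of $t$ are pairwise incongruent modulo $q^2$.

The fundamental characters take values in $\Z_q$ at $t$. Steinberg's cross-section \cite{St65} gives $\gamma_w\in\cG(\Z_q)$ at which they take the same values.

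Let $\gamma\equiv\gamma_w \pmod{q^c}$, and let $t'\in T(\overline\Z_q)$ be conjugate to its semisimple part. Every $W$-invariant function on $T$ over $\overline\Z_q$ has congruent values at $t$ and $t'$ modulo $q^c$. So for every $a\in\overline\Z_q[T]$,
\[
\prod_{u\in W}\big(a(ut')-a(t)\big)\equiv0\pmod{q^c},
\]
and one of the factors is divisible by $q^2$. The residue field of $\overline\Z_q$ is infinite, so $\overline\Z_q[T]$ is not a finite union of proper submodules. Hence one $u$ works for all $a$, and we may assume $t'\equiv t\pmod{q^2}$.

Then $t'$ has trivial stabilizer in $W$, so $\gamma$ is regular semisimple. Each Galois conjugate of $t'$ is a $W$-translate of $t'$. Reduction modulo $q^2$ shows that the translating element is the same as for $t$.
\end{proof}

Identify $\bT$ with a maximal torus of $\bG_{\overline\Q}$, and let $W\subset A$ be its Weyl group. Let $g\mapsto g^*$ be the action of $\Gal_\Q$ on the based root datum of $\bG$, and let $L$ be the field that it cuts out. Under the first alternative of (F2), we choose each $t_v$ in the common class of the $\rho_\ell(\Frob_v)$. Then for every good $v$ outside a finite set,
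\begin{equation}\label{coset}
\varphi_v(g)\in Wg^*\qquad(g\in\Gal_\Q).
\end{equation}
Under the second alternative of (F2), $n=2s$ and $W=W(D_s)$ has index two in $A=W(C_s)$. Then \eqref{coset} holds for almost all $g=\Frob_\ell$, since $\bT_{v,\ell}$ is a maximal torus of $\bG_{\Q_\ell}$. So it holds for all $g$. In both cases $L\subset K_v$ and $\Gal(K_v/L)\subset W$.

Every maximal torus of $\bG_\ell$ is a maximal torus of $\bG_{\Q_\ell}$. Hence (G1) gives
\begin{equation}\label{upper}
D(\cP(\bG_\ell))\le N(\bG)+r\qquad\text{for all }\ell.
\end{equation}

\begin{lemma}\label{full}
Let $\ell$ be large, and suppose $\cF_\ell$ contains the characteristic polynomials of all elements of a coset $Wg^*$. Then $\ell$ is maximal and $\bG_\ell=\bG_{\Q_\ell}$.
\end{lemma}

\begin{proof}
By (G1), $D(\cF_\ell)\geq N(\bG)+r$. So $\ell$ is maximal by \eqref{upper} and Proposition \ref{criterion}. The action of $\sigma_\ell$ on the maximal tori of $\bG_\ell$ lies in one coset of the Weyl group of $\bG_\ell$, so $D(\cF_\ell)\le N(\bG_\ell)+r$. Therefore $\dim\bG_\ell=\dim\bG$.
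\end{proof}

\begin{prop}\label{ramified}
There is a constant $b$ such that for every $k\geq2$ there are good places $v_1,\dots,v_k$ with $\log q_{v_i}\ll k^b$ and $\Gal(K_{v_1}\cdots K_{v_k}/L)=W^k$.
\end{prop}

\begin{proof}
\emph{Auxiliary primes.} The split group $\bG_{\ell_0}$ has an unramified maximal torus for each conjugacy class of $W$. Realize these tori by finitely many good places, using Lemma \ref{realize}. Let $\cQ$ be the set of large primes $q$ whose Frobenius in the compositum of the corresponding fields $K_v$ is conjugate to $\sigma_{\ell_0}$. This set has positive natural density. For $q\in\cQ$, the set $\cF_q$ contains the characteristic polynomials of all elements of $W$. By Lemma \ref{full}, $q$ is maximal and $\bG_q=\bG_{\Q_q}$. This group is split, because the identity of $W$ occurs.

Let $w_1,\dots,w_h$ represent the conjugacy classes of $W$. Put $Q=C_1k^2$ with $C_1$ a large constant. Choose distinct primes $q_{i,a}\in\cQ\cap[Q,2Q]$ for $1\le i\le k$ and $1\le a\le h$.

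\emph{The places.} By Lemma \ref{realize}, fix $K_1/K$ and a class in $\Gal(K_1/K)$ that forces a place to be good. For each $i$ we look for a place $v$, outside $S$ and the finite set excluded in (F2), not above any of the primes used, such that:
\begin{enumerate}[(1)]
\item $\Frob_v$ lies in the chosen class of $\Gal(K_1/K)$;
\item for $q=q_{i,a}$, $1\le a\le h$, the element $\rho_q^{\ad}(\Frob_v)$ is conjugate modulo $q^c$ to the image of the element $\gamma_{w_a}$ of Lemma \ref{inertia};
\item for $q=q_{i',a}$ with $i'\ne i$, the element $\rho_q^{\ad}(\Frob_v)$ is regular semisimple modulo $q$.
\end{enumerate}
By Lemma \ref{goursat}, conditions (1) and (2) define a non-empty union of conjugacy classes in an extension $F_i/K$ of degree $Q^{O(1)}$.

Consider one prime $q$ as in (3), and adjoin to $F_i$ the field cut out by $\rho_q^{\ad}$ modulo $q$. In each coset of the image of $\Omega_q$ in $\cG_q^{\ad}(\F_q)$, the proportion of elements that are not regular semisimple is $O(1/q)$, since they lie on a hypersurface of bounded degree. By Lemma \ref{goursat}, a proportion $O(1/Q)$ of the Galois elements satisfying (1) and (2) therefore violate (3) at this $q$.

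Each of these fields has degree $Q^{O(1)}$, and the product of its ramified primes is $Q^{O(1)}$. Apply (C3) to each field separately, with one value of $y$ satisfying $\log y=Q^{O(1)}$. Among the places of norm at most $y$ that satisfy (1) and (2), the proportion violating (3) at some $q$ is $O(kh/Q)$. This is less than $1/2$ if $C_1$ is large. So a suitable $v_i$ exists with $\log q_{v_i}\le Q^{O(1)}$.

\emph{The Galois group.} By (3), $K_{v_i}$ is unramified at $q_{i',a}$ for $i'\ne i$. So the inertia groups above the $q_{i,a}$ lie in the $i$th factor of $W^k$. Let $N_i\subset W$ be the subgroup they generate.

The isogeny $\cG_q^{\scn}\to\cG_q^{\ad}$ is \'etale. Thus, by (2), a conjugate of $\rho_q^{\ad}(\Frob_{v_i})$ lifts to an element congruent to $\gamma_{w_a}$ modulo $q^c$, and Lemma \ref{inertia} applies.

Under the first alternative of (F2), the character group of $\bT_{v_i,q}$ is identified with $X$ by conjugation in $\bG$. So $N_i$ meets every conjugacy class of $W$, and $N_i=W$ by Jordan's lemma.

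Under the second alternative, $N_i$ meets every $W(C_s)$-class contained in $W(D_s)$. By Jordan's lemma it maps onto $S_s$. It also contains a sign change in exactly two coordinates. So again $N_i=W$.
\end{proof}

\subsection{Disjoint fields from splitting}
Without a framing, inertia is controlled only up to conjugacy in $A$, which is not enough. We use split primes instead. This takes many more congruence conditions, and so it needs (GRH).

\begin{prop}\label{splitting}
Assume (GRH). There is a finite Galois extension $L/\Q$ with the following property. Let $\ell'$ be a prime unramified in $L$, let $\mathcal C$ be its Frobenius class, and let $f\in\cP(\bG_{\ell'})$. Then $(L,\mathcal C,f)$ satisfies the hypotheses of Proposition \ref{sieve}, with $b=2$ and constants depending on $\ell'$.
\end{prop}

\begin{proof}
The group $\bG_q$ is split for all large $q$ that split completely in the field $K_v$ of a fixed good place. Among the primes $q\geq\ell_1$ with $\bG_q$ split, choose $q_0$ with $D(\cP(\bG_{q_0}))$ as large as possible. By Lemma \ref{realize}, finitely many good places $v$ realize all members of $\cP(\bG_{q_0})$ as characteristic polynomials of $\varphi_v(\sigma_{q_0})$. Let $L'$ be the compositum of their fields $K_v$. Let $\cQ$ be the set of large primes whose Frobenius in $L'$ is conjugate to $\sigma_{q_0}$.

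For $q\in\cQ$ we have $\cP(\bG_{q_0})\subset\cF_q$. In particular $\bG_q$ is split. By the choice of $q_0$ and Proposition \ref{criterion}, $q$ is maximal. Let $L$ be the subfield of $L'$ fixed by all conjugates of $\sigma_{q_0}$.

Choose a maximal torus of $\bG_{\ell'}$ giving the polynomial $f$, and take $K_1/K$ and a class as in Lemma \ref{realize}. Every $v_i$ will be chosen in this class. Then $\sigma_{\ell'}$ shows that hypothesis (iii) of Proposition \ref{sieve} holds.

Put $Y=C_2k^2$ with $C_2$ a large constant. Suppose $v_1,\dots,v_{i-1}$ have been chosen with $\log q_{v}\le Y$ for each of them, and put $F=L'K_{v_1}\cdots K_{v_{i-1}}$. Then $\log[F:\Q]\ll k$ and $\log(2+\log d_F)\ll k+\log Y$.

The elements of $\Gal(F/\Q)$ lying over conjugates of $\sigma_{q_0}|_{L'}$ generate $\Gal(F/L)$, and $O(k)$ of them suffice. By (C2), there are therefore $O(k)$ primes $q\in\cQ$, unramified in $F$, whose Frobenius classes generate $\Gal(F/L)$ and which satisfy $\log q\ll k+\log Y$. We may take them large enough for Lemma \ref{goursat}.

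At each of these $q$, require $\rho_q^{\ad}(\Frob_{v_i})$ to be, modulo $q$, a regular element of a split maximal torus. By Lemma \ref{goursat}, these conditions are compatible with each other and with the condition in $K_1$. By (C1) and (C2), they are met by a place $v_i\notin S$, not above $\ell'$ or any of these $q$, with $\log q_{v_i}\ll k(k+\log Y)$. This is at most $Y$ if $C_2$ is large.

Each of these $q$ splits completely in $K_{v_i}L$. Hence $K_{v_i}L\cap F=L$, which gives hypothesis (ii) by induction.
\end{proof}

\subsection{Proofs of the main statements}
\subsubsection{Proof of Theorem \ref{thmA}}
In case (a), take $L$ as in \S\ref{ram} and the places of Proposition \ref{ramified}. Every compositum of their fields is totally real or CM, so (CMRH) gives hypothesis (iv) of Proposition \ref{sieve}. By \eqref{coset}, that proposition applies to each pair $(\mathcal C,f)$ in which $f$ is the characteristic polynomial of an element of $Wg^*$ with $g\in\mathcal C$. There are finitely many such pairs. So outside a set satisfying \eqref{bound}, $\cF_\ell$ contains the characteristic polynomials of all elements of $W\Frob_\ell^*$. Lemma \ref{full} finishes the proof.

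In case (b), take $L$ from Proposition \ref{splitting}. Consider the pairs formed by the Frobenius class in $L$ of an unramified prime $\ell$ and a member of $\cP(\bG_\ell)$. There are finitely many, since each such polynomial is a product of cyclotomic polynomials of total degree $r$. For each pair fix one prime $\ell'$ giving rise to it, and apply Propositions \ref{splitting} and \ref{sieve}. Outside a set satisfying \eqref{bound} we obtain $\cF_\ell=\cP(\bG_\ell)$. Proposition \ref{criterion} finishes the proof. \qed

\subsubsection{Proof of Theorem \ref{thmB}}
For $\lambda\mid\ell$, the representation $\rho_\lambda\otimes\overline\Q_\ell$ is a direct summand of $\rho_\ell\otimes\overline\Q_\ell$, where $\rho_\ell$ is the restriction of scalars. Apply Theorem \ref{thmA} and Proposition \ref{irred}. \qed

\subsubsection{Proof of Corollary \ref{corA}}
By Deligne \cite{De74} and the hard Lefschetz theorem, the primitive cohomology groups form a rational compatible system of Weil type. After a finite extension of $K$, each Galois image lies in $\bG(\Q_\ell)$, and the multiplier is a fixed power of the cyclotomic character. Project the image to a Levi factor of a minimal parabolic subgroup of $\bG_{\Q_\ell}$ containing it. This realizes the semisimplification inside $\bG(\Q_\ell)$, and the resulting system is framed by $\bG$.

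For $\ell\notin\mathcal E$ in Theorem \ref{thmA}(a), the semisimplification has algebraic monodromy group $\bG_{\Q_\ell}$. It is therefore irreducible, and so it is the original representation. The preimage of the Galois image in $\bG^{\scn}(\Q_\ell)$ is then a maximal compact subgroup. It stabilizes the integral cohomology lattice, so it is the full stabilizer $\bG^{\scn}(\Z_\ell)$. \qed

\begin{thebibliography}{PSW18}

\bibitem[BH26]{BH26} B\"ockle, G.; Hui, C.-Y.: On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems, arXiv:2602.16452.

\bibitem[Bo91]{Bo91} Borel, A.: \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem[De74]{De74} Deligne, P.: La conjecture de Weil I, \emph{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307.

\bibitem[Hu23]{Hu23} Hui, C.-Y.: Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations, \emph{J. London Math. Soc.} \textbf{108} (2023); arXiv:2208.04002.

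\bibitem[HL16]{HL16} Hui, C.-Y.; Larsen, M.: Type A images of Galois representations and maximality, \emph{Math. Z.} \textbf{284} (2016), 989--1003.

\bibitem[HL20]{HL20} Hui, C.-Y.; Larsen, M.: Maximality of Galois actions for abelian and hyper-K\"ahler varieties, \emph{Duke Math. J.} \textbf{169} (2020), 1163--1207.

\bibitem[HY26]{HY26} Hui, C.-Y.; Yu, J.: Determining representations from type A irreducible formal characters, arXiv:2612.07125.

\bibitem[JKZ13]{JKZ13} Jouve, F.; Kowalski, E.; Zywina, D.: Splitting fields of characteristic polynomials of random elements in arithmetic groups, \emph{Israel J. Math.} \textbf{193} (2013), 263--307.

\bibitem[Ko08]{Ko08} Kowalski, E.: \emph{The Large Sieve and its Applications}, Cambridge Univ. Press, 2008.

\bibitem[LO77]{LO77} Lagarias, J. C.; Odlyzko, A. M.: Effective versions of the Chebotarev density theorem, in \emph{Algebraic Number Fields}, Academic Press, 1977, 409--464.

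\bibitem[La95]{La95} Larsen, M.: Maximality of Galois actions for compatible systems, \emph{Duke Math. J.} \textbf{80} (1995), 601--630.

\bibitem[LP92]{LP92} Larsen, M.; Pink, R.: On $\ell$-independence of algebraic monodromy groups in compatible systems of representations, \emph{Invent. Math.} \textbf{107} (1992), 603--636.

\bibitem[Li26]{Li26} Liu, B.: On the Extended Riemann Hypothesis for totally real and CM fields, arXiv:2612.00545.

\bibitem[No87]{No87} Nori, M. V.: On subgroups of $\GL_n(\F_p)$, \emph{Invent. Math.} \textbf{88} (1987), 257--275.

\bibitem[PSW18]{PSW18} Patrikis, S.; Snowden, A.; Wiles, A.: Residual irreducibility of compatible systems, \emph{Int. Math. Res. Not.} (2018), 571--587.

\bibitem[Se81a]{Se81a} Serre, J.-P.: Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981, \emph{Oeuvres} IV, no.\ 133.

\bibitem[Se81b]{Se81b} Serre, J.-P.: Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, \emph{Publ. Math. IH\'ES} \textbf{54} (1981), 123--201.

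\bibitem[Se94]{Se94} Serre, J.-P.: Propri\'et\'es conjecturales des groupes de Galois motiviques et des repr\'esentations $\ell$-adiques, Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994), 377--400.

\bibitem[Sp74]{Sp74} Springer, T. A.: Regular elements of finite reflection groups, \emph{Invent. Math.} \textbf{25} (1974), 159--198.

\bibitem[St74]{St74} Stark, H. M.: Some effective cases of the Brauer--Siegel theorem, \emph{Invent. Math.} \textbf{23} (1974), 135--152.

\bibitem[St65]{St65} Steinberg, R.: Regular elements of semisimple algebraic groups, \emph{Publ. Math. IH\'ES} \textbf{25} (1965), 49--80.

\bibitem[St68]{St68} Steinberg, R.: \emph{Endomorphisms of Linear Algebraic Groups}, Mem. Amer. Math. Soc. \textbf{80}, 1968.

\bibitem[Ti79]{Ti79} Tits, J.: Reductive groups over local fields, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 29--69.

\end{thebibliography}
\end{document}
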